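\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\thr}{\mathrm{th}}

\title{A short proof of the threshold bound for degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-vertex $k$-uniform hypergraph is $(d,\alpha)$-\emph{degenerate} if any $v\ge2$ of its vertices span at most $d(v-1)$ edges, and at most $d(v-1)-\alpha$ edges when $v\le\varepsilon n$.
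Chen, Han, and Luo proved that such a hypergraph has threshold at most $n^{-1/d}$, provided that its maximum degree is bounded.
We give a short proof of this theorem from first principles, including its vertex-spread and semi-sharp versions.
One exponential moment estimate shows that each round of sprinkling shrinks the expected number of missing edges by a factor of order $n^{\alpha/d}$.
No theorem on spread measures is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The question of when a random graph contains a prescribed subgraph goes back to Erd\H{o}s and R\'enyi~\cite{ER}.
For a hypergraph $H$ and $p\in[0,1]$, let $H_p$ be obtained by retaining each edge of $H$ independently with probability $p$. When $H$ is the complete $k$-uniform hypergraph $K_n^{(k)}$, this is $G^{(k)}(n,p)$.
We write $\thr(G)$ for the threshold, defined up to a constant factor, at which $G^{(k)}(n,p)$ contains a copy of an $n$-vertex hypergraph $G=G_n$.
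Throughout, $k\ge2$ and logarithms are natural.

Kahn and Kalai~\cite{KK} predicted that first moment obstructions determine thresholds up to a logarithmic factor.
The abstract form of their conjecture was proved by Park and Pham~\cite{PP}, after Frankston, Kahn, Narayanan, and Park~\cite{FKNP} had proved its fractional relaxation. A proof of the form concerning subgraph counts was recently announced in~\cite{OAI}.
For many spanning graphs the logarithm is unnecessary.
Riordan~\cite{Rio} showed this for a large class by the second moment method, and Kahn, Narayanan, and Park~\cite{KNP} showed it for the square of a Hamilton cycle, which lies outside that class.

Chen, Han, and Luo~\cite{CHL} found a general condition under which the logarithm can be removed. Let
\[
m_1(G)=\max\left\{\frac{e(F)}{v(F)-1}: F\subseteq G,\ v(F)\ge2\right\}.
\]

\begin{definition}[\cite{CHL}]\label{def:deg}
Fix $d,\alpha>0$ and $\varepsilon\in(0,1)$, all independent of $n$.
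An $n$-vertex $k$-uniform hypergraph $G$ is \emph{$(d,\alpha)$-degenerate} (with constant $\varepsilon$) if $m_1(G)\le d$ and
\[
e(G[U])\le d(|U|-1)-\alpha\qquad\text{whenever }U\subseteq V(G)\text{ and }2\le|U|\le\varepsilon n.
\]
\end{definition}

\begin{example}
For an integer $d\ge2$, any $v\ge2$ vertices of a $d$-degenerate graph span at most $1+d(v-2)$ edges, so the graph is $(d,d-1)$-degenerate. By Euler's formula, planar graphs are $(3,2)$-degenerate.
\end{example}

The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Chen, Han, and Luo {\cite[Theorems 1.4 and 4.3]{CHL}}]\label{thm:threshold}
For all $k\ge2$, $\Delta\ge1$ and $d,\alpha>0$ there is $C^*>0$ with the following property.
If $G$ is an $n$-vertex $(d,\alpha)$-degenerate $k$-uniform hypergraph with $\Delta(G)\le\Delta$ and $p\ge C^*n^{-1/d}$, then $G^{(k)}(n,p)$ contains a copy of $G$ with probability $1-o(1)$.
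In particular, $\thr(G)\le n^{-1/d}$.
\end{theorem}

We also prove the more general main result of~\cite{CHL}, in which the host hypergraph need not be complete. It is stated in Section~\ref{sec:spread} as part of Theorem~\ref{thm:main}.
After a change of one constant, the same proof gives Zhukovskii's strengthening of~\cite[Corollary 1.5]{CHL}. Here $\partial U$ is the set of edges with exactly one end in $U$.

\begin{corollary}[Zhukovskii {\cite[Theorem 1.2]{Zhu}}]\label{cor:regular}
Fix $r\ge3$ and $\varepsilon\in(0,1)$. If $G$ is an $n$-vertex $r$-regular graph with $|\partial U|\ge r+1$ whenever $3\le|U|\le\varepsilon\log n$, then $\thr(G)=n^{-2/r}$.
\end{corollary}

\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item The proof in~\cite{CHL} combines an embedding estimate of Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} with a count of subgraphs by edges and components. It then checks a spread condition on a sequence of scales and applies a theorem of Spiro~\cite{Spi}. The proof of that theorem, in turn, separates pathological from non-pathological configurations, restores the spread condition after each round of sprinkling, and finishes with a second moment argument. To get probability $1-o(1)$ with a fixed $C^*$, a further theorem of Kelly is used. The proof of Corollary~\ref{cor:regular} in~\cite{Zhu} relies on similar techniques.

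\medskip
\item Our proof consists of Lemmas~\ref{lem:overlap} and~\ref{lem:sprinkle}, which take about half a page each and use no outside result. We still sprinkle, but the same inequality governs every round, including the last. There are no scales, no exceptional events and no separate final step.

\medskip
\item Lemma~\ref{lem:sprinkle} belongs to the fragmentation method of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. The quantity that we track comes from Rao~\cite{Rao}, who used a coding inequality to show that its expectation shrinks by a constant factor in each round. We bound it using the minimal fragments of Park and Pham~\cite{PP}, who already observed that these avoid the pathological case (see also~\cite{TV}). Exponential moments of overlaps are the usual second moment quantities, and a truncated one appears in the proof of the spread lemma by Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}. The point added here is that the untruncated moment, even when it is far too large for the second moment method, gives the shrinking factor directly. A standard sum over connected clusters then bounds this moment straight from vertex spread.
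\end{itemize}

\section{Spreadness}\label{sec:spread}

The general form of the theorem starts from a random embedding of $G$ into a host hypergraph $H$, where an \emph{embedding} is an injection $V(G)\to V(H)$ taking edges to edges.
The following condition on it originates in the work of Pham, Sah, Sawhney, and Simkin~\cite{PSSS}; see also~\cite{KMP}.

\begin{definition}\label{def:vertex}
A random embedding $\psi:G\to H$ is \emph{$\kappa$-vertex spread} if, for every $Q\subseteq V(G)\times V(H)$,
\[
\PP\big(\psi(x)=y\text{ for all }(x,y)\in Q\big)\le\kappa^{|Q|}.
\]
\end{definition}

This is usually required only when no two pairs in $Q$ share a coordinate. For all other $Q$ the probability is zero, so the two definitions agree.

\begin{fact}\label{fact:uniform}
A uniformly random embedding of an $n$-vertex $k$-uniform hypergraph into $K_n^{(k)}$ is $(\ee/n)$-vertex spread.
\end{fact}

\begin{proof}
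For $|Q|=s\le n$, the probability is at most $(n-s)!/n!\le(n!)^{-s/n}\le(\ee/n)^s$.
\end{proof}

The main result of~\cite{CHL} is phrased in terms of a notion of Spiro~\cite{Spi} and a refinement of it by Kelly; related conditions appear in~\cite{EP,JLS}.
We recall them in the form of~\cite[Definitions 2.5 and 4.1]{CHL}. They play no part in our proof of the threshold bound, and are needed only to state that result in full.

\begin{definition}\label{def:spiro}
Let $A$ be a random member of a set family $\cH$.
Its law is \emph{$(\kappa,\gamma;r,r')$-spread} if
\[
\PP(|A\cap S|\ge t)\le\gamma\kappa^t
\]
whenever $S$ is contained in a member of $\cH$ and $t,|S|\in[r',r]$.
It is \emph{$(\kappa;r_0,\dots,r_l)$-spread} if all members of $\cH$ have size at most $r_0$ and it is $(\kappa,1;r_{i-1},r_i)$-spread for each $i\in[l]$.
\end{definition}

We can now state the main theorem, which contains~\cite[Theorems 2.7 and 4.3]{CHL} with explicit constants. Copies of $G$ are identified with their edge sets.

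\begin{theorem}\label{thm:main}
Fix $k\ge2$, $\Delta,C\ge1$, $d,\alpha>0$ and $\varepsilon\in(0,1)$. Let $n$ be sufficiently large, and put
\[
c=(4k^5\Delta^4C^2)^{1/d},\qquad q=cn^{-1/d}.
\]
Let $G$ and $H$ be $n$-vertex $k$-uniform hypergraphs, where $G$ is $(d,\alpha)$-degenerate with constant $\varepsilon$ and $\Delta(G)\le\Delta$.
Suppose that $\psi:G\to H$ is a $(C/n)$-vertex spread random embedding, and let $A=\psi(E(G))$.
\begin{enumerate}
\item[(i)] If $L$ is a positive integer and $\ee Lq\le p\le1$, then
\[
\PP(H_p\text{ contains no copy of }G)\le dn\,q^{\alpha L}.
\]
\item[(ii)] Let $\kappa=2\ee c^{1+\alpha}n^{-1/d}$, $\gamma=n^{-\alpha/(10d)}$ and $\rho=n^{9\alpha/(10d)}$.
The law of $A$ on the copies of $G$ in $H$ is $(\kappa,\gamma;r,r')$-spread whenever $r'\ge1$ and $r\le\rho r'$.
In particular, it is $(\kappa;r_0,\dots,r_l)$-spread, where $r_0=dn$, $r_1=\varepsilon n/k$, and $r_i=\max\{r_{i-1}/\rho,1\}$ for $i\ge2$ until $r_l=1$ is reached.
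\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:threshold}, take $H=K_n^{(k)}$ and $C=\ee$, as Fact~\ref{fact:uniform} allows, and apply (i) with $L=\lfloor d/\alpha\rfloor+1$.
The failure probability is $O(n^{1-\alpha L/d})=o(1)$, so $C^*=\ee Lc$ works.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need two lemmas. The first bounds the overlap of the random copy $A$ with a fixed set of edges. As $n$ is large, we may assume that $q<1/\ee$.

\begin{lemma}\label{lem:overlap}
In the setting of Theorem~\ref{thm:main}, every $B\subseteq E(H)$ of maximum degree at most $\Delta$ satisfies
\[
\E\,q^{-|A\cap B|}\le\exp(q^\alpha|B|).
\]
\end{lemma}

\begin{proof}
Define a graph $\Gamma$ on $V(G)\times V(H)$ by joining $(x,y)$ to $(x',y')$ if $x,x'$ are distinct vertices of an edge of $G$ and $y,y'$ are distinct vertices of an edge of $B$.
It has maximum degree at most $D=(k\Delta)^2$ and at most $kn|B|$ non-isolated vertices.
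A \emph{cluster} is a connected set of $v$ vertices of $\Gamma$, where $2\le v\le n$.
Going around a spanning tree shows that it is the vertex set of a walk of length $2(v-1)$. So there are at most $kn|B|D^{2(v-1)}$ clusters of size $v$.

Let $R=\{(x,\psi(x)):x\in V(G)\}$, and let $g(v)$ be the largest number of edges spanned by $v$ vertices of $G$.
If $\psi$ maps an edge of $G$ to an edge of $B$, then the $k\ge2$ corresponding points of $R$ form a clique in $\Gamma$.
Hence $|A\cap B|\le\sum_Qg(|Q|)$, where $Q$ runs over the components of $\Gamma[R]$ with at least two vertices.
These components form a family of disjoint clusters. By vertex spread, a given family $\cQ$ of disjoint clusters lies in $R$ with probability at most $\prod_{Q\in\cQ}(C/n)^{|Q|}$.
Put $w(Q)=(C/n)^{|Q|}q^{-g(|Q|)}$. Summing over all such families, including the empty one, gives
\[
\E\,q^{-|A\cap B|}\le\sum_{\cQ}\prod_{Q\in\cQ}w(Q)\le\prod_{Q\text{ cluster}}\big(1+w(Q)\big)\le\exp\Big(\sum_{Q\text{ cluster}}w(Q)\Big).
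\]
Since $kC\ge1$ and $kC^2D^2/n=q^d/4$, we have
\[
\sum_{Q\text{ cluster}}w(Q)\le|B|\sum_{v=2}^nkC\Big(\frac{CD^2}{n}\Big)^{v-1}q^{-g(v)}\le|B|\sum_{v=2}^n4^{1-v}q^{d(v-1)-g(v)}.
\]
For $v\le\varepsilon n$, the last power of $q$ is at most $q^\alpha$. For larger $v$ it is at most $q^{-d}\le n$, because $g(v)\le dv$. Thus, for large $n$,
\begin{equation}\label{eq:series}
\sum_{v=2}^n4^{1-v}q^{d(v-1)-g(v)}\le\frac{q^\alpha}{3}+n^2\,4^{1-\varepsilon n}\le q^\alpha,
\end{equation}
and the lemma follows.
\end{proof}

The second lemma turns any estimate of this kind into a threshold bound. For a finite set $X$, let $X_p$ contain each element of $X$ independently with probability $p$.

\begin{lemma}\label{lem:sprinkle}
Let $A$ be a random member of a family $\cH$ of subsets of a finite set $X$. Let $0<q<1/\ee$ and $\delta>0$, and suppose that
\begin{equation}\label{eq:moment}
\E\,q^{-|A\cap B|}\le\ee^{\delta|B|}\qquad\text{whenever $B$ is contained in a member of $\cH$.}
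\end{equation}
If $L$ is a positive integer and $\ee Lq\le p\le1$, then the probability that $X_p$ contains no member of $\cH$ is at most $\delta^L\,\E|A|$.
\end{lemma}

\begin{proof}
For $U,Y\subseteq X$, consider the number of elements that $U$ must borrow from $Y$ to complete a member of $\cH$:
\[
f_U(Y)=\min\{|B|:B\subseteq Y\text{ and }U\cup B\text{ contains a member of }\cH\},
\]
with $\min\emptyset=\infty$. Note that $f_U(A)\le|A|$.
We claim that if $U$ is fixed and $W\sim X_{\ee q}$ is independent of $A$, then
\begin{equation}\label{eq:contract}
\E f_{U\cup W}(A)\le\delta\,\E f_U(A).
\end{equation}

For each $Y$ with $f_U(Y)<\infty$, fix a set $B_Y\subseteq Y$ attaining the minimum. By minimality, $B_Y$ is contained in a member of $\cH$.
Given $A$ and $W$, let $T$ be a minimal subset of $A$ with $f_U(W\cup T)\le f_U(A)$; one exists since $A$ itself qualifies. Then
\[
f_{U\cup W}(A)\le|T|,\qquad|B_{W\cup T}|\le f_U(A),\qquad T=B_{W\cup T}\setminus W.
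\]
The first two relations are immediate. The third holds because $B_{W\cup T}\setminus W$ is a subset of $T$ that also qualifies.
Consequently, the pair $(W\cup T,T)$ can take the value $(Y,S)$ only if $S\subseteq B_Y$, $W=Y\setminus S$ and $S\subseteq A$.
Moreover, for $S\subseteq Y$ we have $\ee^{|S|}\,\PP(W=Y\setminus S)=(1/q-\ee)^{|S|}\,\PP(W=Y)$.
Summing over all $Y$ with $f_U(Y)<\infty$, we obtain
\begin{align*}
\E\,\ee^{|T|-\delta f_U(A)}
&\le\sum_Y\sum_{S\subseteq B_Y}\ee^{|S|-\delta|B_Y|}\,\PP(W=Y\setminus S)\,\PP(S\subseteq A)\\
&\le\sum_Y\PP(W=Y)\,\ee^{-\delta|B_Y|}\sum_{S\subseteq B_Y}(1/q-1)^{|S|}\,\PP(S\subseteq A)\\
&=\sum_Y\PP(W=Y)\,\ee^{-\delta|B_Y|}\,\E\,q^{-|A\cap B_Y|}\ \le\ 1,
\end{align*}
by the binomial theorem and~\eqref{eq:moment}.
Since $1+x\le\ee^x$, it follows that $\E|T|\le\delta\,\E f_U(A)$, which proves~\eqref{eq:contract}.

Now let $U$ be the union of $L$ copies of $X_{\ee q}$, independent of each other and of $A$.
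Applying~\eqref{eq:contract} to each copy, conditionally on the earlier ones, gives $\E f_U(A)\le\delta^L\,\E|A|$.
If $U$ contains no member of $\cH$, then $f_U(A)\ge1$, so this event has probability at most $\delta^L\,\E|A|$.
Finally, $U\sim X_{p'}$ with $p'=1-(1-\ee q)^L\le p$, and the lemma follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=E(H)$ and let $\cH$ be the family of copies of $G$ in $H$. Its members have at most $dn$ edges and maximum degree at most $\Delta$.
By Lemma~\ref{lem:overlap}, condition~\eqref{eq:moment} holds with $\delta=q^\alpha$. So Lemma~\ref{lem:sprinkle} gives (i).

For (ii), let $S$ be contained in a copy of $G$ and let $t,|S|\in[r',r]$. Then $t\ge1$ and $|S|\le\rho t$.
Put $\eta=q^\alpha\rho=c^\alpha\gamma$. For large $n$ we have $\eta\le1$, so $\ee^{\eta t}-1\le\eta\ee^t$ by convexity.
Markov's inequality for the nonnegative variable $q^{-|A\cap S|}-1$ and Lemma~\ref{lem:overlap} give
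\[
\PP(|A\cap S|\ge t)\le\frac{\ee^{\eta t}-1}{q^{-t}-1}\le2\eta(\ee q)^t\le\gamma\kappa^t.
\]
The last assertion of (ii) follows because $\gamma\le1$ and all ratios $r_{i-1}/r_i$, including $r_0/r_1=dk/\varepsilon$, are at most $\rho$.
\end{proof}

\section{Additional note}\label{sec:note}

The estimate~\eqref{eq:series} has room to spare, so the hypothesis on $G$ can be relaxed. This is useful for $2d$-regular graphs such as powers of cycles, which have $dn$ edges and therefore narrowly violate $m_1(G)\le d$.

\begin{theorem}\label{thm:local}
Replace the factor $4$ in the definition of $c$ by $M=\ee^{4/\varepsilon}$. Then Theorem~\ref{thm:main} remains true if, instead of $(d,\alpha)$-degeneracy, we assume only that $e(G[U])\le d|U|$ for all $U\subseteq V(G)$, and that $e(G[U])\le d(|U|-1)-\alpha$ when $2\le|U|\le\varepsilon\log n$.
\end{theorem}

\begin{proof}
Degeneracy was used only for the bound $e(G)\le dn$, which still holds, and in~\eqref{eq:series}.
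With $M$ in place of $4$, the sum in~\eqref{eq:series} is at most
\[
\frac{q^\alpha}{M-1}+n^2M^{1-\varepsilon\log n}\le\frac{q^\alpha}{3}+\frac{M}{n^2}.
\]
Taking $|U|=2$ shows that $\alpha\le d$, so $q^\alpha\ge1/n$. Hence the sum is again at most $q^\alpha$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
We have $e(G[U])=(r|U|-|\partial U|)/2$ for every $U$, and $|\partial U|\ge2r-2\ge r+1$ when $|U|=2$.
So Theorem~\ref{thm:local} applies with $d=r/2$ and $\alpha=1/2$. Taking $H=K_n$, $C=\ee$ and $L=r+1$ gives the upper bound.
For $p\le n^{-2/r}$, the expected number of copies of $G$ is at most $n!\,p^{rn/2}\le n!/n^n=o(1)$, which gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{CHL} Y. Chen, J. Han, and H. Luo, \emph{On the thresholds of degenerate hypergraphs}, arXiv preprint, November 2024.

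\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.

\bibitem{EP} A. Espuny D\'{\i}az and Y. Person, \emph{Spanning $F$-cycles in random graphs}, Combin. Probab. Comput. \textbf{32} (2023).

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{JLS} F. Joos, R. Lang, and N. Sanhueza-Matamala, \emph{Robust Hamiltonicity}, arXiv:2312.15262.

\bibitem{KK} J. Kahn and G. Kalai, \emph{Thresholds and expectation thresholds}, Combin. Probab. Comput. \textbf{16} (2007), 495--502.

\bibitem{KNP} J. Kahn, B. Narayanan, and J. Park, \emph{The threshold for the square of a Hamilton cycle}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3201--3208.

\bibitem{KMP} T. Kelly, A. M\"uyesser, and A. Pokrovskiy, \emph{Optimal spread for spanning subgraphs of Dirac hypergraphs}, arXiv:2308.08535.

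\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem{OAI} OpenAI, \emph{The second Kahn--Kalai conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PP} J. Park and H. T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{PSSS} H. T. Pham, A. Sah, M. Sawhney, and M. Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064.

\bibitem{Rao} A. Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No. 2.

\bibitem{Rio} O. Riordan, \emph{Spanning subgraphs of random graphs}, Combin. Probab. Comput. \textbf{9} (2000), 125--148.

\bibitem{Spi} S. Spiro, \emph{A smoother notion of spread hypergraphs}, Combin. Probab. Comput. \textbf{32} (2023); arXiv:2106.11882.

\bibitem{TV} P. Tran and V. Vu, \emph{A short proof of Kahn--Kalai conjecture}, arXiv:2303.02144.

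\bibitem{Zhu} M. Zhukovskii, \emph{Sharp thresholds for spanning regular subgraphs}, arXiv:2502.14794.

\end{thebibliography}

\end{document}
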